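\documentclass[aps,pre]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{Bifurcation Loops and Folds Induced by Long-Range Nonlinear Interactions in Double-Well Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional Gross-Pitaevskii equation with a symmetric double-well potential and both long-range and contact cubic interactions. Their competition is known numerically to produce bifurcation loops and subcritical symmetry breaking, which the cubic two-mode model does not capture. For every even potential whose lowest doublet is narrow compared with the gap above it, we reduce the small-norm stationary problem exactly to one scalar equation. The estimates remain uniform when the two interactions cancel. Under explicit nondegeneracy conditions, we find all low-lying states of small norm and determine their stability. In terms of the effective cubic coefficient $\Delta$ and the half-splitting $\omega$, a loop appears at $\Delta\simeq\sqrt{8\Gamma\omega}$, and a fold with bistability appears at $\Delta\simeq\Gamma(\omega/|Q|)^{1/3}$, where $\Gamma$ and $Q$ are explicit integrals. We also prove that the critical norm of the purely long-range equation increases strictly with the interaction range, and that competition reverses this trend for two of the three thresholds.
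\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate or a light beam held in a symmetric double-well potential (DWP) is among the simplest systems in which nonlinearity breaks a symmetry. Self-trapping and spontaneous symmetry breaking (SSB) in this setting were predicted by two-mode models \cite{smerzi} and observed in experiments \cite{albiez,trenk}. Dipolar condensates and thermal optical media add a long-range interaction \cite{lahaye,krol}, which can compete with the contact one.

Wang, Kevrekidis, Frantzeskakis and Malomed \cite{wang} examined this situation in the Gross-Pitaevskii (GP) equation. Their two-mode analysis and computations indicated that SSB persists under long-range interactions, with a threshold that grows with the range. For nonlocal repulsion competing with local attraction, they found two further effects numerically. Asymmetric states can leave the antisymmetric branch and return to it, forming a loop, and the symmetric branch can undergo a subcritical pitchfork followed by a fold. Their reduced model has a single supercritical pitchfork and contains neither effect.

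Later analytical descriptions of loops introduced a quintic term into the equation. Tsilifis, Kevrekidis and Rothos \cite{tkr} obtained breaking and restoring thresholds in the two-mode truncation of a nonlocal cubic-quintic model. Curran \textit{et al.} \cite{curran} recently analyzed the local cubic-quintic truncation and justified its dynamics near the first bifurcation; the later bifurcations of the full equation were treated numerically. For the nonlocal cubic equation itself, the closest rigorous result is that of Kirr, Kevrekidis, Shlizerman and Weinstein \cite{kksw}. It gives the first pitchfork for attractive interactions, in any dimension, provided the level splitting is small compared with the \emph{square} of the effective cubic coefficient. Pure power nonlinearities were treated in Refs.~\cite{kkp,fs}. The loop is born where the splitting and that square are comparable, so these theorems do not reach it.

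Here we remove this restriction in one dimension and obtain the complete small-norm diagram of the full equation, including the case in which the cubic coefficient vanishes. To our knowledge, this is the first proof of the loop and of the subcritical bifurcation of Ref.~\cite{wang}. Both are caused by the deformation of the wave function inside each well. It is known that such deformations renormalize two-mode parameters \cite{jezek} and generate effective three- and four-body interactions \cite{johnson,dobrz}. We show that the three-body term creates the loop and the four-body term creates the fold, and we control all remaining terms. The method is a Lyapunov-Schmidt reduction, as in Ref.~\cite{kksw}, combined with a comparison to the problem in which the wells are disconnected.

Section II introduces the model and derives the exact reduced equation and the stability criterion. Section III treats the dependence on the interaction range. Section IV classifies the bifurcations for competing interactions and evaluates the coefficients for the potential of Ref.~\cite{wang}. Section V gives our conclusions and open problems.

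\section{The long-range model and the analytical approach}

We consider
\begin{equation}
i\partial_t\psi+\mu\psi=\LL\psi+(\K*|\psi|^2)\psi,\qquad
\LL=-\tfrac12\partial_x^2+V(x),\qquad \K=sK+g\delta ,
\label{gp}
\end{equation}
with norm $N=\int|\psi|^2dx$. Here $s=\pm1$, $g$ is real, $K$ is real, even and integrable, and $V\ge0$ is even and continuous. The \emph{standard kernels} of Ref.~\cite{wang}, normalized to unit integral, are
\begin{equation}
K(x)=\frac{e^{-x^2/\sigma^2}}{\sigma\sqrt\pi},\qquad
\frac{e^{-|x|/\sigma}}{2\sigma},\qquad
\frac{\sigma^2}{2(x^2+\sigma^2)^{3/2}} .
\label{kernels}
\end{equation}
Their Fourier transforms are $\kappa(\sigma k)$, with $\kappa(k)=e^{-k^2/4}$, $(1+k^2)^{-1}$ and $|k|\mathsf K_1(|k|)$, respectively ($\mathsf K_1$ is the modified Bessel function). In each case $\kappa>0$ and $\kappa'<0$ for $k>0$.

Let the spectrum of $\LL$ begin with eigenvalues $\omega_0<\omega_1$, with normalized eigenfunctions $u_0,u_1$ that are positive for $x>0$. Put $\omega=(\omega_1-\omega_0)/2$. We fix a number $M$, set $\gamma=1/M$, and assume that
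\begin{equation}
\omega_1\le M,\qquad \operatorname{spec}\LL\setminus\{\omega_0,\omega_1\}\subset[\omega_1+\gamma,\infty),\qquad
|\K|:=\int|K|\,dx+|g|\le M .
\label{hyp}
\end{equation}
Unless stated otherwise, all constants, including those in $O(\cdot)$, depend only on $M$. The weak-tunneling assumption is that $\omega$ is smaller than such a constant.

A stationary state is \emph{low-lying} if $\mu\le\omega_1+\gamma/2$. It solves a real linear second-order equation, so it is real up to a constant phase, and we count states modulo that phase. As in Ref.~\cite{wang}, a state is \emph{stable} if its linearization has no eigenvalue with nonzero real part.

On the half-line $x>0$ define $\varphi=\sqrt2\,u_1$, and let $x_0$ be the median of the probability density $\varphi^2$. We set
\begin{equation}
T=1+\int_0^{x_0}\frac{1}{\varphi^2(x)}\int_0^x\varphi^2(y)\,dy\,dx .
\end{equation}
Let $R$ be the inverse of $\LL-\omega_1$ on the half-line, with the Dirichlet condition at $0$, acting on the orthogonal complement of $\varphi$; put $R\varphi=0$. Define
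\begin{gather}
(\K_\pm f)(x)=s\int_0^\infty[K(x-y)\pm K(x+y)]f(y)\,dy+gf(x),\nonumber\\
A=\K_-\varphi^2,\qquad P=\K_+\varphi^2,\qquad \chi=R(A\varphi).
\end{gather}
The three coefficients that govern the problem are the half-line scalar products
\begin{equation}
\Delta=\langle\varphi^2,A\rangle,\qquad
\Gamma=\langle\chi,(A+2P)\varphi\rangle,\qquad
Q=\langle\chi^2,A\rangle+2\langle\varphi\chi,\K_+(\varphi\chi)\rangle .
\label{coef}
\end{equation}
The first is the usual two-mode coefficient: on-site minus inter-site interaction.

Let $\varphi_R$ be $\varphi$ extended by zero, and let $\varphi_L(x)=\varphi_R(-x)$. For a real state put $c_{L,R}=\langle\varphi_{L,R},\psi\rangle$ and
\begin{equation}
X=\frac{2c_Lc_R}{c_L^2+c_R^2}\in[-1,1].
\end{equation}
The population imbalance $z=(c_R^2-c_L^2)/(c_R^2+c_L^2)$ satisfies $z^2=1-X^2$.

\begin{theorem}\label{t1}
Assume (\ref{hyp}), and let $c>0$ and then $\omega$ be sufficiently small. Then $T\le C\log(1/\omega)$, and the following holds for $0<N\le N_*:=c/T$.

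(i) The low-lying states of norm $N$ are exactly one symmetric state ($X=1$), one antisymmetric state ($X=-1$), and one mirror pair of asymmetric states for each root $X\in(-1,1)$ of
\begin{equation}
\Phi(N,X):=NX\,D(N,X)+2\omega\,j(N,X)=0 .
\label{main}
\end{equation}

(ii) The functions $D$ and $j$ are analytic, and
\begin{equation}
D=\Delta-\Gamma N-(b+Q_1X^2)N^2+N^3D_3(N,X^2),\qquad Q_1=Q+O(\Delta),
\label{D}
\end{equation}
where $b$, $D_3$ and the derivatives of $D_3$ are $O(1)$. Moreover,
\begin{equation}
j=1+O(\omega+TN),\qquad \partial_N^kj=O(T^k).
\label{j}
\end{equation}
If $\K$ depends on a parameter $t$ with $|\partial_t\K|=O(1)$, the $t$-derivatives of $\Gamma,b,Q_1,D_3$ are $O(1)$, and $\partial_tj=O(TN)$. All these error bounds persist under differentiation in $X$.

(iii) On the part of the solution set connected to the linear limit, states with $X>0$ have no node and states with $X<0$ have one. The states $X=\pm1$ are stable if $\Phi(N,\pm1)>0$. An asymmetric state is stable if
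\begin{equation}
\Theta:=X\partial_X\Phi-\Phi<0 .
\label{Theta}
\end{equation}
The opposite strict inequalities give a real unstable eigenvalue. Nodeless states satisfying the stability inequalities are also orbitally stable.
\end{theorem}

The two-mode approximation amounts to setting $D=\Delta$ and $j=1$. The rest of this section proves Theorem~\ref{t1}.

\subsection{The two-well basis}

Let $q$ be the quadratic form of $\LL-\omega_1$, and let $\|f\|_E^2=\int[\frac12|f'|^2+(V+1)|f|^2]dx$. Then $\|f\|_\infty\le\|f\|_E$. With $p=\varphi'(0^+)$, integration by parts gives
\begin{equation}
q(\varphi_{L},f)=q(\varphi_{R},f)=-\tfrac12\,p\,f(0).
\label{source}
\end{equation}

The function $|u_1|=(\varphi_L+\varphi_R)/\sqrt2$ is orthogonal to $u_1$ and has energy $\omega_1$. The gap condition therefore gives $1-\langle u_0,|u_1|\rangle^2\le2\omega/(\gamma+2\omega)$. It follows that
\begin{equation}
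\big\|u_0-|u_1|\big\|\le C\sqrt\omega,\qquad
q(\xi)\ge(\gamma-2\omega)\|\xi\|^2\quad\text{for }\xi\perp\varphi_L,\varphi_R .
\label{coerc}
\end{equation}
In particular, $q(\xi)$ is comparable to $\|\xi\|_E^2$ on this subspace. Next apply the Cauchy-Schwarz inequality to $|u_1|$ and $f$, using the nonnegative form of $\LL-\omega_0$. Its value on $|u_1|$ is $2\omega$, so Eq.~(\ref{source}) yields
\begin{equation}
|p\,f(0)|\le C\sqrt\omega\,\|f\|_E .
\label{trace}
\end{equation}

We now bound $T$. For $x>0$ the Wronskian is
\[
u_0u_1'-u_0'u_1=4\omega\int_x^\infty u_0u_1\,dy>0,
\]
so $u_1/u_0$ increases. Put $n(x)=\int_0^xu_0^2$ and $r(x)=\int_x^{x_0}u_0^{-2}$. This monotonicity gives $T-1\le\int_0^{x_0}n\,u_0^{-2}dx$. By Eq.~(\ref{coerc}), the integrals of $u_0^2$, $u_0u_1$ and $u_1^2$ over $(x_0,\infty)$ all equal $1/4+O(\sqrt\omega)$. Hence $(u_1/u_0)(x_0)\le2$, while the Wronskian exceeds $\omega/2$ on $(0,x_0)$. Integrating $(u_1/u_0)'$, we obtain $r(0)\le4/\omega$.

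For even functions $k$, the gap condition implies $\frac12\int u_0^2k'^2\ge\gamma\operatorname{Var}k$, with the variance taken in the density $u_0^2$. As in Muckenhoupt's criterion for Hardy inequalities \cite{muck}, choose $k(y)=r(\max\{|y|,x\})$ for $|y|<x_0$, and $k=0$ elsewhere. The left side equals $r(x)$. Since $k$ vanishes with probability at least $1/4$, its variance is at least $\frac14\int k^2u_0^2\ge nr^2/2$. Thus $nr\le2/\gamma$, and
\begin{equation}
T-1\le\int_0^{4/\omega}\min\Big\{1,\frac{2}{\gamma r}\Big\}dr\le C\log(1/\omega).
\label{Tbound}
\end{equation}

The corresponding inequality on the half-line, with density $\varphi^2$ and with truncations of $k=x$, gives $\operatorname{Var}x\le1/(2\gamma)$. At least half of the mass of $\varphi^2$ therefore lies in an interval of length $2/\sqrt\gamma$. Consequently,
\begin{equation}
\partial_g\Delta=\int_0^\infty\varphi^4dx\ge\sqrt\gamma/8 .
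\label{dg}
\end{equation}

\subsection{The exact two-mode reduction}

Write $\psi=\sqrt N\,u$, with
\[
u=a\varphi_\alpha+\xi,\qquad \varphi_\alpha=\varphi_R\cos\alpha+\varphi_L\sin\alpha,\qquad
\xi\perp\varphi_{L,R},\qquad a=\Big(1-\int\xi^2\Big)^{1/2}.
\]
Then $X=\sin2\alpha$ and $z=\cos2\alpha$. By Eq.~(\ref{source}), stationary states are the critical points in $(\alpha,\xi)$ of
\begin{equation}
\mathcal E=q(\xi)-a\,p\,(\cos\alpha+\sin\alpha)\,\xi(0)+\frac N2\langle u^2,\K*u^2\rangle .
\label{E}
\end{equation}

Every low-lying state of small norm has small $\xi$. To see this, test the stationary equation with $u$ and use $|\langle u^2,\K*u^2\rangle|\le M\|u\|_E^2$; this gives $\|u\|_E\le C$. Testing with $\xi$ and using Eqs.~(\ref{coerc}) and (\ref{trace}) then gives $\|\xi\|_E\le C(N+\sqrt\omega)$. The first test now shows that $\mu-\omega_1=O(N+\omega)$.

We extend Eq.~(\ref{E}) analytically to complex $\xi$, small complex $N$, $|\operatorname{Im}\alpha|<1$, and complex $\K$ with $|\K|<2M$. All pairings are extended bilinearly. On the ball $\|\xi\|_E\le1/2$, the first two derivatives of $\mathcal E-q(\xi)$ are $O(|N|+\sqrt\omega)$. The contraction principle therefore gives a unique critical point $\xi(N,\alpha)$ in this ball. It is analytic in the parameters, and $\|\xi\|_E\le C(|N|+\sqrt\omega)$. Denote the critical value by $e$.

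By uniqueness, $e$ is invariant under $\alpha\to\alpha+\pi$ and $\alpha\to\pi/2-\alpha$. It is thus an analytic function of $X$ in a fixed ellipse surrounding $[-1,1]$. Stationary states correspond to the zeros of $\partial_\alpha e=2z\,\partial_Xe$. Uniqueness also makes the states with $z=0$ even or odd. This proves part (i), with
\begin{equation}
\Phi=-2\partial_Xe .
\end{equation}

To find the structure of $\Phi$, we repeat the construction under the extra constraint $\xi(0)=0$. This disconnects the wells but keeps their long-range interaction. Denote the results by $\xi^d$, $u^d$ and $e^d$. The second term of Eq.~(\ref{E}) is now absent, so $\xi^d=O(N)$ and $e^d$ does not involve tunneling. Changing the sign of $u$ on $x<0$ is a symmetry of this problem. Hence $e^d$ is even in $X$, and we may define $D$ and $j$ by
\begin{equation}
NXD=-2\partial_Xe^d,\qquad \omega j=-\partial_X(e-e^d).
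\end{equation}

\emph{The disconnected problem.} Put $U=\K*\varphi_\alpha^2$ and $\nu_0=\langle\varphi_\alpha^2,U\rangle$. On $x>0$ we have $U=(P+zA)/2$. Also $\xi^d=N\xi_1+O(N^2)$, where
\[
\xi_1=-\tfrac12\cos\alpha\;[R(P\varphi)+z\chi]\qquad(x>0).
\]
On $x<0$ one reflects these expressions and replaces $z$ by $-z$ and $\cos\alpha$ by $\sin\alpha$. Since $\xi^d$ is a critical point, its first-order term determines the energy through third order. We obtain $e^d=Ne_1+N^2e_2+N^3e_3+O(N^4)$, with
\begin{align}
e_1&=\tfrac12\nu_0=\tfrac14\langle\varphi^2,P\rangle+\tfrac14\Delta z^2,\nonumber\\
e_2&=-\sum_\pm\frac{1\pm z}{8}\big\langle(P\pm zA)\varphi,R[(P\pm zA)\varphi]\big\rangle
=\text{const}-\tfrac14\Gamma z^2,\\
e_3&=\langle\xi_1^2,U-\nu_0\rangle+2\langle\varphi_\alpha\xi_1,\K*(\varphi_\alpha\xi_1)\rangle .\nonumber
\end{align}
The last expression is an even quartic polynomial in $z$. Its $z^4$ coefficient receives $\langle\chi^2,A\rangle/8$ from $U$, a term $O(\Delta)$ from $\nu_0$, and $\langle\varphi\chi,\K_+(\varphi\chi)\rangle/4$ from the second scalar product. The total is $Q/8+O(\Delta)$. Substituting $z^2=1-X^2$ gives Eq.~(\ref{D}). The bounds on $D_3$ and on the $t$-derivatives follow from Cauchy estimates.

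\emph{The tunneling correction.} We claim that, for a small constant $c_0$ and complex $|N|\le c_0/T$,
\begin{equation}
|e-e^d|\le C\omega .
\label{tunnel}
\end{equation}
Away from $x=0$, the constrained critical point satisfies
\begin{equation}
\big(\LL-\omega_1+N\K*(u^d)^2-\nu\big)u^d=\lambda_R\varphi_R+\lambda_L\varphi_L,
\label{EL}
\end{equation}
where the right side is orthogonal to $\varphi_\alpha$. Pairing with $\varphi_\alpha$, $\varphi_R$ and $\varphi_L$ shows that the multipliers $\nu,\lambda_R,\lambda_L$ are $O(N)$.

On $x>0$ put $h=u^d/\varphi$. Equation (\ref{EL}) becomes
\[
(\varphi^2h')'=2\varphi^2\big[(N\K*(u^d)^2-\nu)h-\lambda_R\big],\qquad (\varphi^2h')(0^+)=0 .
\]
Let $S$ be the supremum of $|h|$ on $(0,x_0]$. It is finite, because $h(0^+)=(u^d)'(0^+)/p$. Two integrations bound the oscillation of $h$ on this interval by $C|N|T(1+S)$. Since $x_0$ is the median, $\inf_{(0,x_0]}|h|^2\le2\|u^d\|^2\le C$. For small $c_0$ these two bounds give $S\le C$. The same argument applies on the left, so $|(u^d)'(0^\pm)|\le Cp$.

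By Eq.~(\ref{EL}), the derivative of the unconstrained functional $\mathcal E$ at $\xi^d$, in a direction $f\perp\varphi_{L,R}$, is
\[
-\big[(u^d)'(0^+)-(u^d)'(0^-)\big]f(0).
\]
By Eq.~(\ref{trace}), this linear functional has norm $O(\sqrt\omega)$. The contraction estimate gives $\|\xi-\xi^d\|_E=O(\sqrt\omega)$, and Taylor's formula proves Eq.~(\ref{tunnel}).

At $N=0$ we have $e^d=0$ and $\xi=O(\sqrt\omega)$. Replacing $a$ by $1$ in Eq.~(\ref{E}) then changes the critical value by $O(\omega^2)$. The resulting quadratic problem has a critical value proportional to $(\cos\alpha+\sin\alpha)^2=1+X$. At $X=1$ the exact solution is $u_0$, with $e=-2\omega$. Therefore
\[
e(0,X)=-\omega(1+X)+O(\omega^2).
\]
This function does not depend on $\K$. Together with Eq.~(\ref{tunnel}) and Cauchy estimates in $N$, $X$ and $\K$, it gives all the stated bounds on $j$ when $c\le c_0/2$. Part (ii) follows.

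\subsection{The stability analysis}

Perturbations $v+iw$ of a real state obey $v_t=L_-w$ and $w_t=-L_+v$, where
\[
L_-=\LL-\mu+\K*\psi^2,\qquad L_+v=L_-v+2\psi\,\K*(\psi v).
\]
The operator $L_-$ differs from $\LL-\omega_1$ by a bounded operator of norm $O(N+\omega)$. It thus has two small simple eigenvalues, and the rest of its spectrum lies above $\gamma/2$. One of the two is zero, with eigenfunction $\psi$. By Sturm's theorem, the other is positive if $\psi$ has no node and negative if it has one.

These simple eigenvalues cannot cross along a curve of solutions. Nor can $X$ vanish there, since $\Phi(N,0)=2\omega j>0$. Continuation from the linear limit therefore proves the statement about nodes in part (iii).

Let $\Lambda_\pm$ be the compressions of $L_\pm$ to $\psi^\perp$, and let $n(\cdot)$ count negative eigenvalues. The Hessian of the energy on the unit sphere is $2\Lambda_+$. In the coordinates $(\alpha,\xi)$, its $\xi$ block is positive and its Schur complement is $\partial_\alpha^2e$. Thus $n(\Lambda_+)=0$ if $\partial_\alpha^2e>0$, and $n(\Lambda_+)=1$ if $\partial_\alpha^2e<0$. In both cases $\Lambda_+$ is invertible.

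We use a Krein-signature argument (cf.\ Ref.~\cite{kks}), which is elementary here. The nonzero stability eigenvalues are those of $JH$ on $\psi^\perp\times\psi^\perp$, where $H=\operatorname{diag}(\Lambda_+,\Lambda_-)$ and $J(v,w)=(w,-v)$. This operator is a bounded $O(N)$ perturbation of the skew-adjoint operator $J\operatorname{diag}(\Lambda_-,\Lambda_-)$. Its Riesz projection $\Pi$ for $|\lambda|<\gamma/4$ therefore has rank two and lies within $O(N)$ of the unperturbed projection. It follows that $H$ is positive definite on $\ker\Pi$. An eigenvector $y$ with $\operatorname{Re}\lambda\ne0$ satisfies $\langle\bar y,Hy\rangle=0$, so it cannot belong to $\ker\Pi$.

The range and kernel of $\Pi$ are invariant and symplectically orthogonal, hence also $H$-orthogonal. The range is thus a symplectic plane on which $H$ is nondegenerate and has index $n(\Lambda_+)+n(\Lambda_-)$. In a canonical basis of this plane, $\lambda^2=-\det H$. There is consequently a real pair of eigenvalues when the index is one, and an imaginary pair when it is zero or two.

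We conclude that a nondegenerate state is stable exactly when $X\partial_\alpha^2e>0$. At $X=\pm1$ this quantity equals $2\Phi$. At an interior root of $\Phi$ it equals $-2(1-X^2)\Theta$. If the index is zero, the state is a nondegenerate local minimum of the energy at fixed norm, modulo phase. The standard Lyapunov argument \cite{weinstein,gss} then gives orbital stability. This completes the proof of Theorem~\ref{t1}.

\section{Effects of the interaction range}

From now on we put $G=ND/j$, so that
\begin{equation}
\Phi=j\,(XG+2\omega),\qquad\text{and}\qquad \Theta=Xj\,\partial_X(XG)\quad\text{when }\Phi=0 .
\label{G}
\end{equation}
We write $f\simeq\tilde f$ if $f/\tilde f$ can be made uniformly as close to $1$ as desired by taking the small constants, and then $\omega$, small enough. By Eq.~(\ref{Tbound}), $T^k\omega$ is small for every fixed $k$.

\begin{theorem}\label{t2}
Let $N_\Delta=\min\{N_*,c_1|\Delta|\}$, with $c_1$ a small constant, and suppose that $|\Delta|N_\Delta>4\omega$. For $N\le N_\Delta$ there is exactly one bifurcation, at
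\begin{equation}
N^{\rm cr}=\frac{2\omega}{|\Delta|}\Big[1+O\Big(\frac{T\omega}{|\Delta|}+\frac{\omega}{\Delta^2}\Big)\Big].
\label{Ncr}
\end{equation}
It occurs on the antisymmetric branch if $\Delta>0$ and on the symmetric branch if $\Delta<0$. That branch loses stability to a single mirror pair of asymmetric states, and all other low-lying states are stable.

For $g=0$, either sign of $s$, and a standard kernel with $\sigma$ in a fixed compact subinterval of $(0,\infty)$, these conclusions hold for all sufficiently small $\omega$. Moreover, $dN^{\rm cr}/d\sigma>0$ there.
\end{theorem}

To prove this, note that Eqs.~(\ref{D}) and (\ref{j}) give $\partial_NG\simeq\Delta$ and $\partial_X(XG)\simeq N\Delta$ for $N\le N_\Delta$. The solutions of $XG=-2\omega$ therefore have $X\Delta<0$. They form a single curve, on which $|X|$ decreases from $1$ as $N$ increases. Its endpoint gives Eq.~(\ref{Ncr}). Equation (\ref{G}) shows that $\Theta<0$ on this curve, and it also gives the signs of $\Phi(N,\pm1)$.

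For the dependence on the range, put $d=\varphi_R^2-\varphi_L^2$. Then
\begin{equation}
\Delta=\tfrac12\langle d,\K*d\rangle=\frac1{4\pi}\int[s\kappa(\sigma k)+g]\,|\hat d(k)|^2dk .
\label{fourier}
\end{equation}
We have $|\hat d|\le2$ and $\|d'\|\le C$, while Eq.~(\ref{dg}) bounds $\|d\|$ from below. A fixed positive part of $\int|\hat d|^2$ therefore lies in a fixed band $1/C\le|k|\le C$. On compact $\sigma$ intervals, it follows that $-s\,\partial_\sigma\Delta$ has a positive lower bound. So does $s\Delta$ when $g=0$. On such intervals $|\partial_\sigma\K|$ is bounded, and Theorem~\ref{t1} gives
\begin{equation}
\partial_\sigma\Phi=NX[\partial_\sigma\Delta+O(N)]+O(\omega TN)\simeq NX\,\partial_\sigma\Delta\qquad(X=\pm1).
\label{dsigma}
\end{equation}
The small constants may now depend on the interval. For $g=0$ the bifurcation has $X=-s$, so $\partial_\sigma\Phi>0$ and $\partial_N\Phi<0$. Hence $dN^{\rm cr}/d\sigma>0$, which proves Theorem~\ref{t2}.

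\section{Competing short- and long-range interactions}

Fix $V$, $K$ and $s$. By Eq.~(\ref{dg}), there is a unique \emph{balance point} $g=g_*$ at which $\Delta=0$, and we may use $\Delta$ as the parameter in place of $g$. In this section $\Gamma$ and $Q$ denote the values at $g_*$. Their variation with $g$ is $O(\Delta)$ and is included in the error terms.

\subsection{The bifurcation analysis}

A \emph{fold} is a turning point of $N$ along an asymmetric branch. We call a pitchfork \emph{subcritical} if the states emerging from it are unstable.

\begin{theorem}\label{t3}
Suppose that $\Gamma\ge1/M$, and let $g$ range over the interval $|\Delta|\le\Gamma N_*/4$, with (\ref{hyp}) in force. For small $c$ and $\omega$, the low-lying states with $N\le N_*$ are as follows.

(a) The symmetric branch has exactly one bifurcation, at $N=N_3$. It is stable below $N_3$ and unstable above. The nodeless asymmetric states form one mirror pair of curves, which start at this point and reach $N=N_*$.

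(b) There is a number
\begin{equation}
\Delta_{\rm loop}=\sqrt{8\Gamma\omega}\,[1+O(T\sqrt\omega)]
\label{loop}
\end{equation}
with the following properties. For $\Delta<\Delta_{\rm loop}$, the antisymmetric branch is stable and there are no other asymmetric states. For $\Delta>\Delta_{\rm loop}$, it is unstable in one interval $N_1<N<N_2$ and stable on either side. The remaining asymmetric states then form a single closed loop, attached to this branch at $N_1$ and $N_2$.

(c) Suppose also that $|Q|\ge1/M$. There is a tricritical value
\begin{equation}
\Delta_{\rm tri}=\Gamma\,(\omega/|Q|)^{1/3}\,[1+O(T\omega^{1/3})] .
\label{tri}
\end{equation}
For $\Delta<\Delta_{\rm tri}$, there are no folds and all asymmetric states are stable. For $\Delta>\Delta_{\rm tri}$, there is exactly one mirror pair of folds, at a norm $N_f$ and with
\begin{equation}
N_f|X|=(\omega/|Q|)^{1/3}[1+O(TN_f)].
\label{fold}
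\end{equation}
If $Q<0$, the folds lie on the nodeless curves, $N_f<N_3$, and the pitchfork at $N_3$ is subcritical. If $Q>0$, they lie on the loop, $N_f>N_2$, and the pitchfork at $N_2$ is subcritical. The segments between the folds and that pitchfork are unstable. All other asymmetric states away from the folds are stable.

(d) For $s=1$ and a standard kernel with $\sigma$ in a fixed compact interval, we have, at fixed $g$,
\[
dN_1/d\sigma>0,\qquad dN_2/d\sigma<0,\qquad dN_3/d\sigma<0 .
\]
The signs are reversed for $s=-1$.
\end{theorem}

The thresholds satisfy
\begin{equation}
N\big[\Delta-\Gamma N+O(N^2+|\Delta|N)\big]=\pm2\omega\,[1+O(\omega+TN)],
\label{thr}
\end{equation}
with the upper sign for $N_{1,2}$ and the lower sign for $N_3$. At leading order this is the quadratic equation of the cubic-quintic truncation \cite{tkr}, although Eq.~(\ref{gp}) has no quintic term. At the balance point the two-mode threshold $2\omega/|\Delta|$ diverges, whereas the true threshold is
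\begin{equation}
N_3=\sqrt{2\omega/\Gamma}\,[1+O(T\sqrt\omega)] .
\end{equation}

The case $\Gamma\le-1/M$ follows by reversing the signs of $X$ and $D$ in Eq.~(\ref{main}). This exchanges the two parent branches, together with the node counts, and reverses the signs of $\Delta$, $\Gamma$ and $Q$. For $|\Delta|\ge|\Gamma|N_*/4$, Theorem~\ref{t2} applies. The two theorems thus cover all values of $\Delta$, in a norm window of order $1/T$. We now prove Theorem~\ref{t3}.

\emph{The branches.} Since $|\Delta|+N=O(c/T)$, Eqs.~(\ref{D}) and (\ref{j}) imply
\begin{equation}
G(0,X)=0,\qquad \partial_N^2G\simeq-2\Gamma,\qquad G(N_*,X)\le-\tfrac12\Gamma N_*^2<-2\omega,
\label{concave}
\end{equation}
and
\begin{equation}
\partial_XG=O(N^3)+O(\omega+TN)\,G .
\label{GX}
\end{equation}
Thus $G$ is strictly concave in $N$. Equation (\ref{GX}) shows that $\partial_X(XG)\simeq G$ wherever $|G|$ is bounded below by a fixed multiple of $N^2$.

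For $X>0$ we must solve $G=-2\omega/X$. By concavity there is at most one root, and $\partial_NG<0$ at that root. It exists precisely when $X|G(N_*,X)|\ge2\omega$. The left side increases strictly with $X$. The solutions therefore form a single smooth graph $N(X)$ over an interval $[X_*,1]$, with $N(X_*)=N_*$ and $N(1)=N_3$. The function $\Phi(N,1)$ changes from positive to negative at $N_3$. This proves (a). By Eq.~(\ref{G}), we also have $\Theta<0$ at $X_*$.

For $X<0$ we must solve $|X|G=2\omega$. There is no root if $\Delta\le0$, because then $G<0$. If $\Delta>0$, the function $G$ has a unique maximum in $N$, located at $N\simeq\Delta/(2\Gamma)$, with value
\[
G_m(X)=\frac{\Delta^2}{4\Gamma}\,[1+O(\omega+T\Delta)] .
\]
At this maximum $\partial_X(XG)\simeq G$, so $|X|G_m(X)$ increases strictly with $|X|$. In addition, $\partial_\Delta G\simeq N$, so $G_m$ increases strictly with $\Delta$. The equation $G_m(-1)=2\omega$ therefore defines a unique $\Delta_{\rm loop}$, which satisfies Eq.~(\ref{loop}).

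Below this value there are no roots with $X<0$. Above it there is a unique $X_m\in(-1,0)$ with $|X_m|G_m(X_m)=2\omega$. The roots form a lower and an upper graph over $[-1,X_m]$, with $\partial_NG>0$ and $\partial_NG<0$, respectively. They end at $N_1$ and $N_2$ when $X=-1$. At $X_m$ we have $\partial_X(XG)>0$, so the two graphs join smoothly and $\Theta<0$ there. The resulting arc and its mirror image form the loop. Finally, $\Phi(N,-1)<0$ exactly for $N_1<N<N_2$. This proves (b). All the states found are connected to the linear limit, so Theorem~\ref{t1}(iii) applies to them.

\emph{The folds.} Substituting Eq.~(\ref{D}) into Eq.~(\ref{Theta}) gives the identity
\begin{equation}
\Theta=-2\big[\tilde Q\,(NX)^3+\omega\tilde\jmath\,\big],\qquad
\tilde Q=-\frac{\partial_XD}{2XN^2}=Q+O(|\Delta|+N),\qquad \tilde\jmath=j-X\partial_Xj .
\label{Th2}
\end{equation}
Here $\tilde\jmath=1+O(\omega+TN)$, $\partial_X\tilde Q=O(N)$ and $\partial_X\tilde\jmath=O(\omega+TN)$.

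Consider a point with $\Phi=\Theta=0$. There $(NX)^3\simeq-\omega/Q$, so $X$ has the sign of $-Q$. Also $D=-2\omega j/(NX)=O(\omega^{2/3})$, and $N\ge|NX|$ is at least of order $\omega^{1/3}$. Hence $\Delta=\Gamma N[1+O(N)]$, and Eq.~(\ref{fold}) follows. At the same point,
\begin{align}
\partial_N\Phi&=-2\omega j/N+NX\partial_ND+2\omega\partial_Nj\simeq-\Gamma NX,\label{PhiN}\\
\partial_X\Theta&\simeq-6QN^3X^2 .\label{ThX}
\end{align}
If $X<0$, Eq.~(\ref{PhiN}) places the point on the upper graph of the loop.

Along each graph, $dN/dX=-\Theta/(X\partial_N\Phi)$. At a zero of $\Theta$, the derivative of $\Theta$ along the graph is therefore $\partial_X\Theta$. By Eq.~(\ref{ThX}), all these zeros are simple and are crossed in the same direction. There can thus be at most one, and an interior zero is a nondegenerate fold. We already know that $\Theta<0$ at $X_*$ and at $X_m$. Consequently, a fold exists precisely when the following function is positive:
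\[
F(\Delta)=\begin{cases}\Theta(N_3,1),&Q<0,\\ \Theta(N_2,-1),&Q>0 .\end{cases}
\]
In that case $\Theta>0$ exactly between the fold and the corresponding pitchfork. The formula for $dN/dX$ gives $N_f<N_3$ or $N_f>N_2$, respectively.

It remains to show that $F$ changes sign once. At a zero of $F$ we have $\partial_\Delta\Phi\simeq NX$. By Eq.~(\ref{PhiN}), the relevant threshold obeys $dN/d\Delta\simeq1/\Gamma$. Equation (\ref{Th2}) gives $\partial_N\Theta\simeq6|Q|N^2$ and $\partial_\Delta\Theta=O(N^3+\omega TN)$. Hence $F'>0$ at every zero. At the lower end of the domain of $F$ the threshold is $O(\sqrt\omega)$, so $F<0$. At $\Delta=\Gamma N_*/4$ the threshold is of order $N_*$, so $F>0$. The zero is therefore unique. Setting $|X|=1$ in Eq.~(\ref{fold}) and using $\Delta=\Gamma N[1+O(N)]$ gives Eq.~(\ref{tri}). This proves (c).

Finally, $\partial_N\Phi$ is negative at $N_1$ and $N_3$ and positive at $N_2$. Part (d) follows from Eq.~(\ref{dsigma}) and the sign of $\partial_\sigma\Delta$. The proof of Theorem~\ref{t3} is complete.

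\subsection{Evaluation of the coefficients}

\emph{Distant wells.} Let $V(x)=v(|x|-\ell)$, where $v\ge0$ is continuous and its lower limit at infinity exceeds the ground-state energy of $-\frac12\partial_x^2+v$. As $\ell\to\infty$, the splitting tends to zero, the gap stays open, and the translate of $\varphi$ tends to the single-well ground state $\phi$. The terms containing $K(x+y)$ disappear, so $A$ and $P$ both tend to $U=\K*\phi^2$. With $R$ now the reduced resolvent of the single well,
\begin{equation}
\Gamma\to3\langle U\phi,R(U\phi)\rangle .
\end{equation}
This limit is positive unless $U$ is constant. Since $U$ vanishes at infinity, that would require $U=0$. The Fourier transform of the exponentially decaying function $\phi^2$ is analytic, so $U=0$ forces $s\hat K+g\equiv0$, and hence $K=0$.

Thus, for every such well and \emph{every nonzero kernel}, Theorem~\ref{t3}(a,b) applies at all sufficiently large separations. The loop always lies on the antisymmetric branch, whichever of the two interactions is the attractive one.

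\emph{The harmonic trap with a barrier.} Reference \cite{wang} uses $V=\frac12\hat\Omega^2x^2+V_0\operatorname{sech}^2(x/W)$ with $\hat\Omega\ll1$. In oscillator units, which we also use for $\sigma$, this becomes
\begin{equation}
V=\tfrac12x^2+V_0W^2\,w^{-2}\operatorname{sech}^2(x/w),\qquad w=W\hat\Omega^{1/2}.
\label{pot}
\end{equation}
Let $\hat\Omega\to0$ at fixed $V_0,W>0$. Functions of bounded energy then tend to zero at $x=0$, while the barrier energy of a function supported away from $0$ tends to zero. The min-max principle gives convergence to the oscillator with a Dirichlet condition at the origin. In particular, $\omega\to0$, the gap tends to $2$, and
\[
\varphi^2\to\rho=B\,x^2e^{-x^2},\qquad B=4/\sqrt\pi .
\]
The half-line reduced resolvents converge as well, and so do $\Gamma$ and $Q$.

Here $T$ stays bounded. Indeed, $\varphi''\ge-2\omega_1\varphi$ implies that $\varphi$ increases on $0<x<\pi/(2\sqrt{2\omega_1})$, where the integrand of $T$ is therefore at most $x$. On the rest of $(0,x_0)$, the function $\varphi$ is bounded away from zero. The windows in $N$ and $g$ in Theorem~\ref{t3} thus have a size independent of the tunneling rate.

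We evaluate the limiting coefficients for small $\sigma$, first taking $s=1$. Put $\epsilon=1-\kappa(\sigma)$. For all three standard kernels, $[1-\kappa(\sigma k)]/\epsilon$ tends to $k^2$ and is bounded by $C(1+k^2)$. Write $g_*=-1+\zeta\epsilon$. By Eq.~(\ref{fourier}),
\[
\zeta\to\frac{\int_0^\infty\rho'^2dx}{\int_0^\infty\rho^2dx}=\frac73 .
\]
The extension of $\rho$ by zero belongs to $H^2(\mathbb R)$. Hence $A/\epsilon$ and $P/\epsilon$ both converge in $L^2$ to
\[
A_0=\rho''+\tfrac73\rho=B\big(2-\tfrac{23}3x^2+4x^4\big)e^{-x^2}.
\]
It follows that $\chi/\epsilon$ converges in the energy norm to $\sqrt\rho\,h$, where $(\rho h')'=-2\rho A_0$, $(\rho h')(0)=0$ and $\int_0^\infty\rho h\,dx=0$. The solution is elementary:
\[
h=B\Big[\frac{13\sqrt2}{48}-\Big(x^2+\frac13\Big)e^{-x^2}\Big],\qquad
h'=B\Big(2x^3-\frac43x\Big)e^{-x^2}.
\]
Integrating by parts in Eq.~(\ref{coef}) and evaluating Gaussian moments, we find
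\begin{align}
\frac{\Gamma}{\epsilon^2}&\to3\int_0^\infty\rho A_0h\,dx=\frac32\int_0^\infty\rho h'^2dx=\frac{44}{9\sqrt3\,\pi}>0,\\
\frac{Q}{\epsilon^3}&\to3\int_0^\infty\rho A_0h^2dx-2\int_0^\infty\rho^2h'^2dx
=\int_0^\infty\rho h'^2(3h-2\rho)\,dx\nonumber\\
&=B^4\sqrt\pi\,\Big(\frac{143\sqrt6}{10368}-\frac{1501}{32768}\Big)<0 .
\end{align}
Changing $s$ reverses $\K$ at the balance point, which preserves $\Gamma$ and reverses $Q$.

Therefore, for each standard kernel, each sufficiently small fixed $\sigma$, and all sufficiently small $\hat\Omega$, the whole of Theorem~\ref{t3} holds with $\Gamma>0$ and $sQ<0$. For nonlocal repulsion and local attraction, and $\Delta>\Delta_{\rm tri}$, it gives the structure seen numerically in Ref.~\cite{wang}: a loop on the antisymmetric branch, and a subcritical pitchfork on the symmetric branch followed by a stabilizing fold. The symmetric state and the outer asymmetric pair are then orbitally stable throughout $N_f<N<N_3$. For nonlocal attraction and local repulsion, the loop stays on the antisymmetric branch and the fold moves onto it.

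The limiting $\Gamma$ and $Q$ are real-analytic in $\sigma>0$, because the multiplier $\kappa(\sigma k)$ is bounded and analytic for $\sigma$ in a complex sector. Since they are nonzero for small $\sigma$, each vanishes on at most a discrete set. For every other $\sigma$, Theorem~\ref{t3} or its version for $\Gamma<0$ gives the complete diagram when $\hat\Omega$ is small enough.

\section{Conclusions and future challenges}

We have reduced the weak-tunneling, small-norm stationary problem for a DWP with long-range and contact interactions to the exact equation (\ref{main}). It proves the growth of the critical norm with the interaction range in the purely nonlocal model. For competing interactions, it gives all low-lying branches and their stability. The loop and the fold are produced by different orders of the deformation within the wells, and they appear on the distinct scales $\Delta\sim\omega^{1/2}$ and $\Delta\sim\omega^{1/3}$.

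Our constants are not optimized, and we do not claim that the particular parameters computed in Ref.~\cite{wang} lie in the proved range. In those computations the loop disappears before the subcritical pitchfork does as the local attraction increases. Equations (\ref{loop}) and (\ref{tri}) show that the order must be the opposite at sufficiently weak tunneling, which could be tested numerically.

Several problems remain open. They include the continuation of the diagram beyond $N_*$, the degenerate cases $\Gamma=0$ and $Q=0$, and the signs of these coefficients at arbitrary range in the potential (\ref{pot}). For states with a node we have established only spectral stability, and their nonlinear dynamics requires a separate study. In higher dimensions, the one-dimensional argument behind the tunneling estimate (\ref{tunnel}) would have to be replaced.

\end{document}
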